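\documentclass[oneside,openany]{amsbook}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\ho}{\mathbf{ho}}
\newcommand{\Hom}{\mathbf{Hom}}
\newcommand{\bu}{\bullet}
\DeclareMathOperator{\tot}{\mathbf{tot}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{section}{chapter}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{note}[thm]{Note}

\begin{document}

\begin{center}
{\LARGE\bf Injectivity and Completion}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent{\large ABSTRACT}

\medskip
We construct a Bousfield--Kan completion for every triple on the homotopy category of every model category, together with a spectral sequence in the pointed case. No cofibrant-replacement cotriple, functorial factorization, properness, group structure or coherence is assumed.

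The construction also applies to accessible triples on combinatorial model categories, with no hypothesis on their behavior toward weak equivalences. It applies to all triples on all combinatorial model categories if and only if weak Vop\v enka's principle holds.

We determine exactly when the standard resolution of a triple computes the associated derived functors, which include the $E_2$-term. We also give a triple for which no choice of completion has the standard $E_2$-term.

\chapter*{Introduction}

Bousfield and Kan \cite{BK} complete a space by resolving it with the free module triple and passing to the total space. Radulescu-Banu \cite{RB} carried this construction over to a triple $R$ and a model category $\M$, under three hypotheses:
\begin{itemize}
\item[(H1)] $\M$ has a cofibrant-replacement functor $S$ which is a cotriple.
\item[(H2)] $R$ is a triple on $\M$ itself.
\item[(H3)] $R$ is \emph{left derivable}: it preserves weak equivalences between cofibrant objects.
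\end{itemize}
He mixes $S$ and $R$ into a cosimplicial object $\mathcal R_S^\bu(X)$ with terms $(SR)^{n+1}SX$, and proves that its homotopy limit $X^\wedge_R$ does not depend on $S$. For pointed $\M$ he obtains a spectral sequence abutting to $\pi_{t-s}\Hom_*(W,X^\wedge_R)$, with
\begin{equation}\label{eqE2}
E_2^{s,t}(W,X)\cong\pi^s\pi_t\Hom_*(W,R^{\bu+1}X)\qquad(t\ge s\ge0).
\end{equation}
Here the powers of $R$ are taken in the homotopy category $\ho\M$.

In this paper we construct the completion without (H1) and (H2), and we examine how far (H3) can be dropped.

\bigskip
For a triple on $\ho\M$, the diagram $R^{\bu+1}X$ commutes only up to homotopy, so its homotopy limit is not defined. We therefore keep from $R$ only its \emph{injective} objects, the retracts of the objects $RY$. A \emph{resolution} of $X$ is a cosimplicial object $X^\bu$ under $X$, with injective terms, such that
\[
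|\Hom(X^\bu,J)|\simeq\Hom(X,J)\qquad\text{for every injective }J.
\]
Our main result is that, for any triple on $\ho\M$ and any model category $\M$:
\begin{itemize}
\item[--] Every object has a resolution. Its homotopy limit is independent of the resolution and defines a completion functor with a universal property (Theorem \ref{thmMain}). Under (H1)--(H3) this is the functor of \cite{RB}.
\item[--] The $\tot$-tower is independent of the resolution up to a shift by one stage. So, for pointed $\M$, the spectral sequence is canonical from $E_2$ on, including its fringe (Theorem \ref{thmTower} and Corollary \ref{corSS}).
\end{itemize}

Injective objects also make sense for a triple on $\M$ that fails (H3), and the same conclusions hold whenever there are enough of them. This is the case for every triple if all objects are fibrant, and for every accessible triple if $\M$ is combinatorial (Theorem \ref{thmEnough}). Accessibility can be omitted if and only if weak Vop\v enka's principle holds (Theorem \ref{thmWVP}). With no hypothesis on either $R$ or $\M$, a functor with the universal property need not exist (Section \ref{secOrder}).

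\bigskip
It remains to ask whether \eqref{eqE2} survives. For a triple on $\ho\M$ we give a necessary and sufficient condition for $R^{\bu+1}X$ and $X^\bu$ to define the same derived functors (Theorem \ref{thmCriterion}). The condition involves only $\pi_0$ and $\pi_1$ of function complexes. It holds, and so does \eqref{eqE2}, if the injectives are closed under cotensors with finite wedges of circles. In general \eqref{eqE2} fails, and no other definition of the completion can restore it (Proposition \ref{propNoAbutment}). We prove no convergence results.

\subsection*{Earlier work}
Blumberg and Riehl \cite{BR}, using Garner's small object argument \cite{Gar}, extended \cite{RB} to Quillen adjunctions. They still need replacement functors that are a cotriple and a triple. Libman \cite{Lib} studied the homotopy limits attached to coaugmented functors.

Two theories are closest to ours. Bousfield \cite{Bou} constructs completions and spectral sequences from injectives in $\ho\M$. He assumes that $\M$ is left proper and that the injectives are generated by group objects and their loop objects. Farjoun and Ivanov \cite{FI} treat any \emph{coherent} triple on an $\infty$-category with totalizations, and identify its completion with a right Kan extension. We show that this Kan extension exists, and is a totalization, with neither group structures nor coherence. Section \ref{secNew} gives a completion that comes from no coherent triple.

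Our resolutions are a homotopical form of those of Tierney and Vogel \cite{TV}, built with the factorization of \cite[Lemma 3.9]{Bou}. Once the Kan extension exists, its universal property is the one in \cite{FI}. The use of large cardinals to find weak reflections in $\ho\M$ is due to Casacuberta, Guti\'errez and Rosick\'y \cite{CGR}. The derived truncation $q_!$ of Section \ref{secE2} is studied for Mal'cev theories by Balderrama and Pstr\k agowski \cite{Bal,BP}.

\subsection*{Organization of the paper}
Chapter 1 constructs the resolutions and the completion. Chapter 2 treats the tower, the spectral sequence and the $E_2$-term. Chapter 3 contains the examples that mark the limits of these results. The Appendix records three known facts about simplicial spaces.

\subsection*{Conventions}
Model categories are locally small, complete and cocomplete. Their factorizations need not be functorial. Classes are regarded as sets in a larger universe.

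We write $\C$ for the $\infty$-category obtained from $\M$ by inverting the weak equivalences. We use the following facts from \cite[Chap.~7]{Cis}. The homotopy category of $\C$ is $\ho\M$. It has small limits and colimits, which are the homotopy limits and colimits of $\M$. It is also the localization of the category of cofibrant objects of $\M$.

The function complex is $\Hom(X,Y)$, or $\Hom_*(X,Y)$ when pointed, and $[X,Y]$ is its set of components. For a space $K$, the cotensor $J^K$ is defined by $\Hom(X,J^K)\simeq\Hom(X,J)^K$. We write $\tot$ and $\tot^n$ for homotopy limits over $\Delta$ and over its full subcategory $\Delta_n$ on $[0],\dots,[n]$, and $|-|$ for the homotopy colimit over $\Delta^{op}$. Limits, colimits and fibers of spaces are homotopical. A map is \emph{$n$-connected} if its fibers are $(n-1)$-connected.

\chapter{The Completion}

Section \ref{secInj} attaches a class of injectives to a triple and gives conditions under which there are enough of them. Section \ref{secRes} builds resolutions from such a class. Section \ref{secCompl} defines the completion and compares it with the earlier constructions.

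\section{Injective Objects}\label{secInj}

\begin{defn}
Let $\I$ be a class of objects of $\ho\M$, closed under retracts. An \emph{envelope} of $X$ is a map $X\to I$ with $I\in\I$ such that $[I,J]\to[X,J]$ is onto for all $J\in\I$. If every object has an envelope, we call $\I$ an \emph{injective class} and its members \emph{injective}.
\end{defn}

No minimality is required of an envelope. For an injective class, an object $J$ is injective exactly when maps into $J$ extend over all envelopes. Hence products of injectives are injective.

\begin{defn}\label{defRinj}
For a triple $(R,\nu,\mu)$ on $\ho\M$, an object $J$ is \emph{$R$-injective} if $\nu^*:[RX,J]\to[X,J]$ is onto for all $X$. For a triple on $\M$ we ask the same for all cofibrant $X$. In either case $R$ has \emph{enough injectives} if the $R$-injectives form an injective class.
\end{defn}

Recall that a model category is \emph{combinatorial} if it is locally presentable and cofibrantly generated. A functor on it is \emph{accessible} if it preserves $\lambda$-filtered colimits for some regular $\lambda$.

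\begin{thm}\label{thmEnough}
The triple $R$ has enough injectives in each of the following cases.
\begin{enumerate}
\item $R$ is any triple on $\ho\M$.
\item $R$ is a left derivable triple on $\M$. It then induces a triple on $\ho\M$ with the same injectives.
\item $R$ is a triple on $\M$, and $RX$ is fibrant whenever $X$ is cofibrant.
\item $\M$ is combinatorial and $R$ is an accessible triple on $\M$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) A map $g:X\to RY$ extends over $\nu$ as $\mu\circ Rg$. So $RY$ is injective and $\nu:Y\to RY$ is an envelope.

(2) Restricted to cofibrant objects, $R$ and $\nu$ induce an endofunctor of $\C$ with a natural map from the identity. For cofibrant $Y$, choose an acyclic fibration $q:Q\to RY$ with $Q$ cofibrant, and put $m=\mu\circ Rq:RQ\to RY$. These maps define a multiplication on $\ho\M$. It is natural because the maps $Rg$ lift to the chosen replacements.

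The unit laws are the identities $m\nu_Q=q$ and $m\circ Rl=id$, where $l:Y\to Q$ lifts $\nu_Y$. For associativity, let $q':Q'\to RQ$ and $m'$ be the data chosen for $Q$, and let $l':Q'\to Q$ lift $mq'$. Then
\[
m\circ Rl'=\mu\circ Rm\circ Rq'=m\circ\mu\circ Rq'=mm'.
\]
Now apply (1).

(3) For cofibrant $X$ and $Y$, each element of $[X,RY]$ is represented by a map in $\M$. So the proof of (1) applies.

(4) The small object argument gives an accessible functorial factorization \cite[Prop.~7.1]{Dug}. Use it to factor $\nu$ as a cofibration $\nu':X\to R'X$ followed by an acyclic fibration $R'X\to RX$. The functor $R'$ is accessible. Let $\mathcal A$ be the category of pairs $(Y,r)$, where $Y$ is fibrant and $r:R'Y\to Y$ satisfies $r\nu'=id$. Its maps are those commuting with $r$.

For such a pair $Y$ is $R$-injective, since $r\circ R'g$ extends any $g:X\to Y$ over $\nu'$. Conversely, let $J$ be cofibrant, fibrant and $R$-injective. The cofibration $J\to R'J$ has a retraction up to homotopy. By the homotopy extension property it has a strict one, so $J$ underlies an object of $\mathcal A$.

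The fibrant objects form an accessible, accessibly embedded subcategory of $\M$, and $\mathcal A$ is obtained from it by an inserter and an equifier. Thus $\mathcal A\to\M$ is an accessible functor of accessible categories, and so satisfies the solution set condition \cite[4.7, 2.72, 2.76, 2.45]{AR}. This means that for each $X$ there is a set of maps $X\to Y_a$, with $Y_a$ underlying objects of $\mathcal A$, such that every map from $X$ to such an object factors through one of them. If $X$ is cofibrant, $X\to\prod_aY_a$ is an envelope.
\end{proof}

Case (1) includes the derived triple of any Quillen adjunction. Case (3) includes every triple on topological spaces, continuous or not.

\section{Resolutions}\label{secRes}

For the rest of this Chapter we fix an injective class $\I$.

\begin{defn}
A \emph{resolution} of $X$ is a coaugmented cosimplicial object $X\to X^\bu$ of $\C$ such that every $X^n$ is injective and $|\Hom(X^\bu,J)|\to\Hom(X,J)$ is an equivalence for every injective $J$.
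\end{defn}

In a resolution, $X\to X^0$ is an envelope. So envelopes are necessary for the existence of resolutions. We show that they suffice, by constructing a resolution in $\M$ itself.

\begin{construction}\label{consRes}
Let $X^{-1}=X$ be cofibrant. Suppose that $X^0,\dots,X^{n-1}$ and the structure maps between them have been constructed. Form in $\M$ the latching and matching objects
\[
L^n=\colim_{[k]\hookrightarrow[n],\ -1\le k<n}X^k,
\qquad
M^n=\lim_{[n]\twoheadrightarrow[k],\ 0\le k<n}X^k .
\]
Thus $L^0=X$ and $M^0=*$. An extension of the diagram to degree $n$ is the same as a factorization of the canonical map $L^n\to M^n$.

We check below that $L^n$ is cofibrant. So an envelope of $L^n$ is represented by a map $L^n\to I_n$ with $I_n$ fibrant. Define $X^n$ by a factorization
\[
L^n\rightarrowtail X^n\overset{\sim}{\twoheadrightarrow}M^n\times I_n
\]
into a cofibration and an acyclic fibration.
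\end{construction}

\begin{prop}\label{propRes}
Construction \ref{consRes} yields a resolution of $X$.
\end{prop}

\begin{proof}
Adjoining the proper faces of $[n]$ in order of dimension builds $L^n$ from $X$ by finitely many cobase changes of the cofibrations $L^k\to X^k$, $k<n$. By induction all the objects involved are cofibrant. These pushouts are therefore homotopy pushouts, and $L^n$ is also the latching object in $\C$.

Dually, $M^n$ is built from $*$ by finitely many base changes of the maps $X^k\to M^k$, $k<n$. The pullback along $Y\to M^k$ maps to $Y\times I_k$ by an acyclic fibration. It is therefore fibrant and injective if $Y$ is. It follows that $M^n$, and then $X^n$, is fibrant and injective.

Let $J$ be injective. The $n$-th matching map of the augmented simplicial space $\Hom(X^\bu,J)\to\Hom(X,J)$ is $\Hom(X^n,J)\to\Hom(L^n,J)$. It is onto on $\pi_0$, because the envelope $L^n\to I_n$ factors through $X^n$. Lemma \ref{lemHyper} finishes the proof.
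\end{proof}

\begin{note}
Suppose that $\M$ has functorial factorizations and that $R$ is as in Theorem \ref{thmEnough}(2) or (3). We may take for $I_n$ the fibrant replacement of $RL^n$. The resolution is then strictly functorial in $X$, and no diagonal on a replacement functor has been used.
\end{note}

\section{The Completion Functor}\label{secCompl}

\subsection{Construction}
Regard $\I$ as a full subcategory of $\C$. Let $\mathcal P$ be the $\infty$-category of functors from $\I$ to (large) spaces, with mapping spaces $\Map$. Each object $X$ of $\C$ defines
\[
P_X=\Hom(X,-)|_{\I}\in\mathcal P .
\]
For injective $J$ the Yoneda lemma gives $\Map(P_J,Q)\simeq Q(J)$. For a resolution we have $|P_{X^\bu}|\simeq P_X$.

A \emph{coaugmented functor} is a functor $T:\C\to\C$ with a natural map $id\to T$. It \emph{fixes} $J$ if $J\to TJ$ is an equivalence.

\begin{thm}\label{thmMain}
Let $\M$ be any model category and $\I$ any injective class, for example the $R$-injectives of a triple as in Theorem \ref{thmEnough}.
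\begin{enumerate}
\item For every $X$, the limit $X^\wedge=\lim_{(X\to J)\in X\downarrow\I}J$ exists in $\C$. It defines a coaugmented functor that fixes the injectives.
\item Every $X$ has a resolution. For every resolution there is an equivalence $X^\wedge\simeq\tot X^\bu$ under $X$, natural in the resolution $X\to X^\bu$.
\item Completion is terminal among the coaugmented functors that fix the injectives. In particular it is a triple on $\ho\M$.
\end{enumerate}
\end{thm}

\begin{proof}
Resolutions exist by Proposition \ref{propRes}. Like any object of $\mathcal P$, the functor $P_X$ is the colimit of the corepresentable functors mapping to it. These are indexed by $(X\downarrow\I)^{op}$. Hence, for any resolution and naturally in $W$,
\begin{equation}\label{eqMain}
\lim_{X\downarrow\I}\Hom(W,J)\simeq\Map(P_X,P_W)\simeq\Map(|P_{X^\bu}|,P_W)\simeq\Hom(W,\tot X^\bu).
\end{equation}
So the limit in (1) exists and is $\tot X^\bu$. The equivalences are natural in the resolution and compatible with the maps from $\Hom(W,X)$. This proves (2).

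The limits in (1) form the pointwise right Kan extension of the inclusion $i:\I\to\C$ along itself \cite[\S4.3.2]{HTT}. It restricts to $i$ on $\I$, and for each functor $T$ restriction gives an equivalence of spaces of natural maps
\[
\mathrm{Nat}(T,(-)^\wedge)\simeq\mathrm{Nat}(Ti,i).
\]
The coaugmentation corresponds to the identity of $i$. This proves (1).

If $T$ is coaugmented, the space of coaugmented maps $T\to(-)^\wedge$ is thus the fiber of $\mathrm{Nat}(Ti,i)\to\mathrm{Nat}(i,i)$ over the identity. It is contractible if $T$ fixes the injectives. Taking for $T$ the iterates of completion gives a multiplication, and the triple axioms follow from uniqueness.
\end{proof}

We write $X^\wedge_R$ when $\I$ is the class of $R$-injectives. An object is \emph{$R$-complete} if this functor fixes it.

\subsection{Comparison with the mixed resolution}

\begin{lemma}\label{lemCoherent}
Let $(R,\nu)$ be a coaugmented functor on $\C$ such that each $\nu:X\to RX$ is an envelope.
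\begin{enumerate}
\item If $J$ is injective, so is $J^K$ for every space $K$.
\item If $X\to X^\bu$ has injective terms $X^n$, and $RX\to RX^\bu$ has an extra codegeneracy, then $X\to X^\bu$ is a resolution.
\end{enumerate}
\end{lemma}

\begin{proof}
For injective $J$ choose a retraction $r:RJ\to J$. The formula $g\mapsto r\circ Rg$ defines a map $\Hom(-,J)\to\Hom(R-,J)$ of functors on $\C^{op}$. By the Yoneda lemma it is a section of $\nu^*$. So every map $K\to\Hom(X,J)$ lifts to $\Hom(RX,J)$, which gives (1). In (2), the map $|\Hom(X^\bu,J)|\to\Hom(X,J)$ is a retract of the equivalence $|\Hom(RX^\bu,J)|\to\Hom(RX,J)$.
\end{proof}

\begin{prop}\label{propAgree}
Under {\rm(H1)--(H3)}, $SX\to\mathcal R^\bu_S(X)$ is a resolution. Hence $X^\wedge_R$ is naturally equivalent, under $X$, to the completion of \cite{RB}.
\end{prop}

\begin{proof}
All the terms are cofibrant, so $R$ agrees on them with its derived functor on $\C$. The term $(SR)^{n+1}SX$ is weakly equivalent to the value of $R$ on a cofibrant object, so it is injective. After applying $R$ there is an extra codegeneracy \cite[Chap.~1, Sec.~4]{RB}. Now use Lemma \ref{lemCoherent} and Theorem \ref{thmMain}(2).
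\end{proof}

Lemma \ref{lemCoherent} applies in the same way to the standard resolution of a coherent triple on $\C$. So our completion also extends that of \cite{FI}.

\subsection{Dependence on the triple}

\begin{cor}
Let $R$ and $T$ be triples with enough injectives. If every $T$-injective is $R$-complete, there is a map of coaugmented functors $(-)^\wedge_R\to(-)^\wedge_T$, unique up to contractible choice. The two completions are equivalent as coaugmented functors if and only if the injectives of each triple are complete for the other.
\end{cor}

\begin{proof}
The first assertion is Theorem \ref{thmMain}(3) for $T$. If there are maps in both directions, uniqueness makes them inverse to each other. The converse holds because each completion fixes its own injectives.
\end{proof}

If there is a triple map $R\to T$, every $T$-injective is $R$-injective. This recovers the result of \cite{RB} that all triple maps $R\to T$ induce the same map of completions.

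\chapter{The Spectral Sequence}

We do not assume that two resolutions are related by a cosimplicial map. In Section \ref{secTower} we compare their towers directly, by treating a resolution as a cell structure on $P_X$ and applying the classical argument for cellular approximation. Section \ref{secE2} studies the $E_2$-term.

\section{Cellular Maps of Towers}\label{secTower}

Fix an injective class. For a resolution $X\to X^\bu$ put
\[
A_n(X)=\colim_{\Delta_n^{op}}P_{X^\bu},\qquad A_{-1}(X)=\emptyset .
\]
This is a sequence in $\mathcal P$ with colimit $P_X$. As in \eqref{eqMain},
\begin{equation}\label{eqSkeleton}
\Map(A_n(X),P_W)\simeq\Hom(W,\tot^nX^\bu).
\end{equation}

Let $Y\to Y^\bu$ be a second resolution and $g:X\to Y$ a map. Through $g^*:P_Y\to P_X$ the sequence $A_n(Y)$ lies over $P_X$. By \eqref{eqSkeleton}, a map of sequences $A_n(Y)\to A_n(X)$ over $P_X$ induces a map of towers $\tot^nX^\bu\to\tot^nY^\bu$ with limit $g^\wedge$. We call such a map of towers \emph{cellular over $g$}. Composites of cellular maps are cellular, and so are the maps induced by maps of resolutions.

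\begin{thm}\label{thmTower}
Over every $g$ there is a cellular map. Two cellular maps over homotopic maps become homotopic, as maps of towers, after precomposition with the shift $\{\tot^{n+1}X^\bu\}\to\{\tot^nX^\bu\}$.
\end{thm}

\begin{proof}
By Lemma \ref{lemCube}, $A_n(Y)$ is the colimit of $\sigma\mapsto P_{Y^{|\sigma|-1}}$ over the nonempty subsets $\sigma\subseteq[n]$, ordered by reverse inclusion. This description is compatible with $[n-1]\subset[n]$. Adjoin the subsets containing $n$ in order of size. If $|\sigma|=k+1$, the proper nonempty subsets of $\sigma$ have nerve equivalent to $\partial\Delta[k]$. So $A_{n-1}(Y)\to A_n(Y)$ is a finite composite of cobase changes of maps
\[
P_{Y^k}\times\partial\Delta[k]\longrightarrow P_{Y^k}\times\Delta[k],\qquad k\le n .
\]

For $e=0,1$, let $Z^n_e$ be the space of maps of finite sequences
\[
\{A_m(Y)\}_{m\le n}\longrightarrow\{A_{m+e}(X)\}_{m\le n}
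\]
over $P_X$. The space $Z^{-1}_e$ is a point. Extending over one cell at a time factors $Z_e^n\to Z_e^{n-1}$ into finitely many maps. By the Yoneda lemma, their fibers are spaces of lifts of $\partial\Delta[k]\to\Delta[k]$, with $k\le n$, against
\[
A_{n+e}(X)(Y^k)\longrightarrow P_X(Y^k).
\]
This map is $(n+e)$-connected by Lemma \ref{lemConn}. So the spaces of lifts are nonempty for $e=0$ and connected for $e=1$.

It follows that $\lim_nZ^n_0$ is nonempty, which is the first assertion. Moreover the spaces $Z^n_1$ are connected and the maps between their fundamental groups are onto. By the Milnor sequence $\lim_nZ_1^n$ is connected. This proves the second assertion for a fixed $g$. A homotopy from $g$ to $g'$ turns a cellular map over $g$ into one over $g'$, so the general case follows.
\end{proof}

Now let $\M$ be pointed. Define $E_r^{s,t}(W,X)$, for $t\ge s\ge0$, as the homotopy spectral sequence \cite[IX.4]{BK} of the tower $T_n=\Hom_*(W,\tot^nX^\bu)$. It abuts to $\pi_{t-s}\Hom_*(W,X^\wedge)$, and by \cite[X.7]{BK}
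\begin{equation}\label{eqE2res}
E_2^{s,t}(W,X)\cong\pi^s\pi_t\Hom_*(W,X^\bu).
\end{equation}

\begin{cor}\label{corSS}
From $E_2$ on, this spectral sequence is independent of the resolution up to canonical isomorphism, and is a functor of $X\in\ho\M$. Under {\rm(H1)--(H3)} it is the spectral sequence of \cite{RB}.
\end{cor}

\begin{proof}
Put $T_n=*$ for $n<0$, and let $F(a,b)$ be the fiber of $T_a\to T_b$ for $a\ge b$. By definition, $E_r^{s,t}$ consists of the elements of $\pi_{t-s}F(s,s-1)$ whose images in $\pi_{t-s}T_s$ lift to $T_{s+r-1}$, modulo the action of $\pi_{t-s+1}F(s-1,s-r)$. By the exact homotopy sequences, which are valid also for $t=s$, this says
\[
E_r^{s,t}=\mathrm{im}\bigl(\pi_{t-s}F(s+r-1,s-1)\to\pi_{t-s}F(s,s-r)\bigr).
\]
For $r\ge2$ the map on the right factors through the map $F(s+1,s-r+1)\to F(s,s-r)$ induced by the shift. By Theorem \ref{thmTower}, all cellular maps over a given homotopy class therefore induce the same map on $E_r$. This gives functoriality, and the case $g=id$ gives independence. The last assertion follows from Proposition \ref{propAgree}.
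\end{proof}

\section{The $E_2$-Term}\label{secE2}

In this Section $R$ is a triple on $\ho\M$ and $\I$ is its class of injectives. We compare a resolution $X^\bu$ with the cosimplicial object $R^{\bu+1}X$ of $\ho\M$.

\subsection{The comparison map}
Let $q:\I\to\ho\,\I$ be the projection to the homotopy category, and let $q_!$ be left Kan extension of space-valued functors along $q$. It preserves colimits and sends $P_J$ to $[J,-]$ for injective $J$. Hence $q_!P_X\simeq|[X^\bu,-]|$. The map $P_X\to\pi_0P_X$ has an adjoint
\[
\epsilon_X:q_!P_X\longrightarrow[X,-],
\]
which is natural in $X$ and is an equivalence for injective $X$.

The augmented simplicial set $[R^{\bu+1}X,RY]\to[X,RY]$ has the extra degeneracy $g\mapsto\mu\circ Rg$. Passing to retracts, we get $|[R^{\bu+1}X,-]|\simeq[X,-]$ on $\ho\,\I$. So, for a functor $G$ from $\ho\,\I$ to spaces, applying $\Map(-,G)$ to $\epsilon_X$ gives a map
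\[
c:\tot G(R^{\bu+1}X)\longrightarrow\tot G(X^\bu).
\]
If $\M$ is pointed, take for $G$ the Eilenberg--Mac\,Lane space $K(\pi_t\Hom_*(W,-),t)$. By \eqref{eqE2res}, the effect of $c$ on $\pi_{t-s}$ is a map
\begin{equation}\label{eqComparison}
\pi^s\pi_t\Hom_*(W,R^{\bu+1}X)\longrightarrow E_2^{s,t}(W,X).
\end{equation}

\subsection{The criterion}
Let $f:X\to J$ be a map with $J$ injective. Put $\pi(f)=\pi_1(\Hom(X,J),f)$. Let $E(f)$ be the set of components of the fiber of
\[
\nu^*:\Hom(RX,J)\longrightarrow\Hom(X,J)
\]
over $f$. This is a nonempty $\pi(f)$-set. Define a simplicial set $B(f)$ by
\[
B(f)_n=E(f)^{n+1}/\pi(f),
\]
where the action is diagonal, faces omit a coordinate and degeneracies repeat one.

\begin{thm}\label{thmCriterion}
The map $c$ is an equivalence for all $X$ and $G$ if and only if $B(f)$ is weakly contractible for every map $f$ with injective target. In that case, for pointed $\M$, formula \eqref{eqE2} holds.
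\end{thm}

\begin{proof}
By the Yoneda lemma, the first condition says that every $\epsilon_X$ is an equivalence.

Let $X^{(n)}$ be the coproduct in $X\downarrow\C$ of $n+1$ copies of $RX$. Then $P_{X^{(\bu)}}$ is the \v Cech nerve of $P_{RX}\to P_X$. This map is onto on $\pi_0$, so $|P_{X^{(\bu)}}|\simeq P_X$. Hence $\epsilon_X$ factors as
\[
q_!P_X\simeq|q_!P_{X^{(\bu)}}|\xrightarrow{\ a\ }|[X^{(\bu)},-]|\xrightarrow{\ b\ }[X,-],
\]
where $a$ is the realization of the maps $\epsilon_{X^{(n)}}$. The fiber of $\Hom(X^{(n)},J)\to\Hom(X,J)$ over $f$ has $E(f)^{n+1}$ as its set of components. So the fiber of $b$ over $f$ is $B(f)$.

If all the maps $\epsilon$ are equivalences, then so is $a$, and therefore so is $b$.

Conversely, suppose that $b$ is an equivalence for all $X$. We prove by induction on $m$ that $\epsilon_X$ is objectwise $m$-connected \emph{for all $X$}. The case $m=0$ is clear. Assume the assertion for $m$. Then $\epsilon_{X^{(n)}}$ is $m$-connected for $n\ge1$. For $n=0$ it is an equivalence, since $X^{(0)}=RX$ is injective. By Lemma \ref{lemConn} the map $a$ is $(m+1)$-connected, and hence so is $\epsilon_X$.

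The last assertion follows from \eqref{eqComparison}.
\end{proof}

\begin{cor}\label{corCriterion}
\leavevmode
\begin{enumerate}
\item The criterion holds if $J^K$ is injective for every injective $J$ and every finite wedge of circles $K$.
\item Suppose that $\M$ is pointed and that each $RY$ admits a group structure in $\ho\M$. Then the criterion holds if and only if the injectives are closed under $\Omega$.
\item Suppose that $\M$ is stable. Then \eqref{eqComparison} is bijective for all $W,X,s,t$ if and only if the injectives are closed under $\Omega$.
\end{enumerate}
\end{cor}

By Lemma \ref{lemCoherent}, part (1) covers every triple whose functor and unit lift to $\C$. In particular \eqref{eqE2} holds for every left derivable triple on every pointed model category. Closure under $\Omega$ in (2) is the setting of \cite{Bou}; compare also \cite[Prop.~7.1.10]{BP}.

\begin{proof}
(1) A finitely generated subgroup $H\subseteq\pi(f)$ is the image of $\pi_1K$ under a based map $K\to\Hom(X,J)$. Its adjoint $X\to J^K$ extends over $RX$, so the map lifts to $\Hom(RX,J)$. The lift of the base point gives a point of $E(f)$ fixed by $H$. Inserting this point as first coordinate is an extra degeneracy of $E(f)^{\bu+1}/H$, which is therefore contractible. Finally, $B(f)$ is the filtered colimit of these quotients over all such $H$.

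(2) Let $J=RY$. Then $\nu^*$ is a homomorphism of group-like $H$-spaces, and $\pi(f)$ is abelian. The stabilizer of the point of $E(f)$ given by an extension $e$ is the image of $\pi_1(\Hom(RX,J),e)$. Translation by $e$ shows that this is the translate by $f$ of the image of $\pi_1(\Hom(RX,J),0)$. So all points of $E(f)$ have the same stabilizer $N$, and
\[
\pi(f)/N\cong\mathrm{coker}\bigl([RX,\Omega J]\to[X,\Omega J]\bigr).
\]
This group acts freely on the contractible simplicial set $E(f)^{\bu+1}$, so $B(f)\simeq K(\pi(f)/N,1)$. Thus $b$ is an equivalence at $J$, for all $X$, exactly when $\Omega J$ is injective. Both conditions pass to retracts of $J$.

(3) One implication follows from (2). For the other, regard $R^{\bu+1}X$ and $X^\bu$ as cochain complexes in the additive category $\ho\M$. The first, with its augmentation, is made exact by $[-,J]$ for injective $J$, and the second has injective terms. So there is a cochain map $u:R^{\bu+1}X\to X^\bu$ under $X$, unique up to homotopy.

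The map $u$ induces \eqref{eqComparison}. Indeed, with abelian coefficients $c$ is computed by a chain map $\mathbb Z[X^\bu,-]\to\mathbb Z[R^{\bu+1}X,-]$ over $\mathbb Z[X,-]$. Its components are formal sums of maps in $\ho\M$, and evaluating these sums gives such a $u$.

If \eqref{eqComparison} is always bijective, the mapping cone $D$ of $u$ is a bounded below complex with $[W,D]$ exact for all $W$. Its first differential is a monomorphism in a triangulated category, so it splits. Splitting it off and repeating, we see that $D$ is contractible. So $u$ is a homotopy equivalence, and $[X^\bu,J]\to[X,J]$ is a weak equivalence for injective $J$. Hence every $\epsilon_X$ is an equivalence, and (2) applies.
\end{proof}

\chapter{Examples}

The first example shows that Theorem \ref{thmMain} produces new completions. The second shows that \eqref{eqE2} cannot be had for all triples on $\ho\M$. The last two concern triples on $\M$ that fail (H3).

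\section{A Completion That Comes from No Coherent Triple}\label{secNew}

Let $\M$ be pointed simplicial sets. Since $[X,K(A,1)]\cong\mathrm{Hom}(H_1X,A)$ for abelian $A$, the formula $RX=K(H_1X,1)$ defines a triple on $\ho\M$. The $\infty$-category $\I$ is equivalent to the category of abelian groups.

\begin{prop}
The coaugmented functor $(-)^\wedge_R$ is not the completion of any coherent triple on $\C$, nor of any left derivable triple on $\M$.
\end{prop}

\begin{proof}
The space $P_{S^0}(K(A,1))=K(A,1)$ is the realization of the nerve $\mathrm{Hom}(\mathbb Z^\bu,A)$, naturally in $A$. The cosimplicial group $\mathbb Z^\bu$ has $\pi^0=0$ and $\pi^1=\mathbb Z$. By \eqref{eqMain}, $(S^0)^\wedge_R\simeq\tot K(\mathbb Z^\bu,1)\simeq\mathbb Z$. So $S^0$ is not complete.

Retracts of complete objects are complete, so complete objects are connected. They are also $1$-types, being limits of $1$-types.

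Suppose that $T$ is a triple of either kind with the same completion, and let $J$ be $T$-injective. By Lemma \ref{lemCoherent}, both $J$ and its free loop space are complete. So $J$ is a $K(\pi,1)$ with connected free loop space, which forces $\pi=1$. Then all $T$-completions are contractible, a contradiction.
\end{proof}

\section{A Triple Whose Standard $E_2$-Term Has No Abutment}

Let $k$ be a field and let $\M$ be the category of maps $V\to V'$ of unbounded chain complexes over $k$, with the projective model structure. Put
\[
N_0=(0\to k),\quad N_1=(k\xrightarrow{=}k),\quad N_2=(k\to0),\quad N_{i+3}=\Sigma N_i\quad(i\in\mathbb Z).
\]
The projective resolution $0\to N_0\to N_1\to N_2\to0$ shows that $[N_i,N_j]=k$ for $j=i,i+1$, and that $[N_i,N_j]=0$ otherwise. It also gives cofiber sequences $N_{i-1}\to N_i\to N_{i+1}$.

The functor $X\mapsto([X,N_i])_{1\le i\le4}$ from $\ho\M$ to $(Sets^4)^{op}$ has a right adjoint. The resulting triple is
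\[
RX=\prod_{i=1}^4\ \prod_{[X,N_i]}N_i .
\]

\begin{prop}\label{propNoAbutment}
Let $X=N_0$. There is no object $Z$ such that, for every $W$, a spectral sequence with $E_2$-term $\pi^s\pi_t\Hom_*(W,R^{\bu+1}X)$ converges to $\pi_{t-s}\Hom_*(W,Z)$ in degree $t-s=2$. This remains so if convergence is required only when the $E_2$-term has at most one nonzero entry.
\end{prop}

\begin{proof}
The complex $N_0\to N_1\to N_2\to N_3\to N_4\to0$ is made exact by $[-,N_i]$ for $1\le i\le4$, and hence by $[-,J]$ for every injective $J$. By the comparison theorem of relative homological algebra, the cochain complex $R^{\bu+1}X$ is homotopy equivalent to $N_1\to N_2\to N_3\to N_4$, placed in degrees $0$ to $3$. Therefore
\[
\pi^s\pi_t\Hom_*(N_j,R^{\bu+1}X)=
\begin{cases}
k&\text{if }(j+3t,s)=(0,0)\text{ or }(4,3),\\
0&\text{otherwise.}
\end{cases}
\]
For each $j$ there is at most one nonzero entry, so there are no differentials.

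Take $W=N_{m-6}$, so that $\pi_2\Hom_*(W,Z)=[N_m,Z]$. We find that $[N_m,Z]\ne0$ exactly for $m=0$ and $m=-5$. This contradicts the exactness of
\[
[N_1,Z]\longrightarrow[N_0,Z]\longrightarrow[N_{-1},Z].\qedhere
\]
\end{proof}

\section{A Triple with No Completion}\label{secOrder}

Let $\mathcal L$ be the totally ordered class consisting of the ordinals followed by a reversed copy of the ordinals:
\[
0<1<\dots<\alpha<\dots\ \dots<\alpha^*<\dots<1^*<0^* .
\]
Every subset has a supremum and an infimum, so $\mathcal L$ is a complete and cocomplete category. Call an ordinal even if it is $\lambda+2n$, with $\lambda$ zero or a limit and $n$ finite, and odd otherwise.

Let all maps be cofibrations. Let the weak equivalences be the identities and the maps $\alpha\to\alpha+1$ with $\alpha$ even. Let the fibrations be the identities and the maps whose source is not an even ordinal. The fibrations are exactly the maps with the right lifting property for the weak equivalences, and any other map $\alpha\to y$ factors as $\alpha\to\alpha+1\to y$. So this is a model structure. It satisfies (H1) with $S=id$.

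Let $R$ send each odd ordinal to its successor and fix all other objects. This is a triple on $\mathcal L$, and its injectives are exactly the objects $\alpha^*$. Hence $0$ has no envelope.

There is not even a functor with the universal property of Theorem \ref{thmMain}(3). Its value at $0$ would lie below every $\alpha^*$. Comparison with the coaugmented functors $x\mapsto\max(x,\gamma)$ would place this value above every ordinal $\gamma$. No such object exists.

\section{Arbitrary Triples on Combinatorial Model Categories}

A \emph{graph} is a set with a binary relation. \emph{Weak Vop\v enka's principle} is the large cardinal axiom stating that there is no sequence of graphs $G_\alpha$, indexed by the ordinals, with exactly one map $G_\beta\to G_\alpha$ for $\beta\ge\alpha$ and none for $\beta<\alpha$.

\begin{thm}\label{thmWVP}
Every triple on every combinatorial model category has enough injectives if and only if weak Vop\v enka's principle holds.
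\end{thm}

\begin{proof}
Assume the principle. Wilson \cite{Wil} proved it equivalent to the semi-weak Vop\v enka principle. By \cite{AR93}, the latter implies that in a locally presentable category every full subcategory closed under products and retracts is weakly reflective. Apply this to the fibrant $R$-injective objects of $\M$. The weak reflection of a cofibrant object is an envelope.

Now assume that a sequence $G_\alpha$ exists. We construct a counterexample in three steps.

\medskip
Step 1: a gap. Let $\K$ be the category of set-indexed families of pairs of graphs. A map $(Y_i)\to(Z_j)$ consists of a function $i\mapsto j(i)$ and maps of pairs $Y_i\to Z_{j(i)}$. This category is locally finitely presentable. Let $O_\alpha$ be the graph $(\alpha,<)$ and let $1$ be the terminal graph. Put
\[
A_\alpha=(O_\alpha,G_\alpha),\quad B_\gamma=(1,G_\gamma),\quad
H_\gamma=\{A_\alpha\}_{\alpha<\gamma},\quad U_\gamma=H_\gamma\sqcup\{B_\gamma\}.
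\]
The assignments $\gamma\mapsto H_\gamma$ and $\gamma^*\mapsto U_\gamma$ define a functor $e:\mathcal L\to\K$. The maps between the $H_\gamma$ are the inclusions. A map into $U_\gamma$ is the identity on each $A_\alpha$ with $\alpha<\gamma$, and is the unique map to $B_\gamma$ on every other member.

We claim that no family $Y$ admits maps $H_\gamma\to Y\to U_\gamma$ for all $\gamma$. Otherwise, since $Y$ has only a set of members, some $Y_i$ receives maps from $A_\alpha$ for arbitrarily large $\alpha$. There is no map $O_\alpha\to O_\beta$ for $\alpha>\beta$, so $Y_i$ maps to no $A_\beta$. It must then map to every $B_\gamma$. This gives a map $G_\alpha\to G_\gamma$ with $\alpha<\gamma$, which is impossible.

\medskip
Step 2: an endofunctor. Define $h(Y)\in\mathcal L$ as follows. If some $H_\gamma$ has no map to $Y$, let $h(Y)$ be the least such $\gamma$. Otherwise let $h(Y)=\gamma^*$, where $\gamma$ is least such that $Y$ has no map to $U_\gamma$. Such a $\gamma$ exists by Step 1. If there is a map $Y\to Y'$, then $h(Y)\le h(Y')$. So $h:\K\to\mathcal L$ is a functor. Put $F=eh$.

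Let $\mathcal J$ be the class of those $Y$ which admit a map $FY\to Y$. It contains every $U_\gamma$, since $FU_\gamma=U_\delta$ for some $\delta>\gamma$. By the definition of $h$, every member of $\mathcal J$ receives maps from all the $H_\gamma$. By Step 1, no member of $\mathcal J$ maps to all the others.

\medskip
Step 3: the triple. Let $\M$ be the category of maps $Y_0\to Y_1$ in $\K$. Take all maps as cofibrations, the maps invertible on $Y_1$ as weak equivalences, and the pullback squares as fibrations. The last two classes form an orthogonal factorization system, so this is a model structure. The functor $(Y_0\to Y_1)\mapsto Y_1$ identifies $\ho\M$ with $\K$.

The fibrations are the maps right orthogonal to $(\emptyset\to A)\to(A\xrightarrow{=}A)$ for all finitely presentable $A\in\K$. The acyclic fibrations are the isomorphisms, that is, the maps right orthogonal to $\emptyset\to A$ for all finitely presentable $A\in\M$. Orthogonality to a map is the lifting property for that map and its codiagonal. So $\M$ is combinatorial.

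Define a triple on $\M$ by
\[
R(Y_0\to Y_1)=(Y_0\to Y_1\sqcup FY_0),
\]
with the inclusion as unit and the fold map as multiplication. An object $J\in\K$ is $R$-injective exactly when $FY_0$ maps to $J$ for every $Y_0$ that maps to $J$. This says that $J\in\mathcal J$. By Step 2, the initial object has no envelope.
\end{proof}

\appendix
\chapter{Simplicial Spaces}

This Appendix states, in the form in which we use them, the known results on simplicial objects needed above.

\section{Three Lemmas}

\begin{lemma}[{\cite[Lemma 6.5.3.11]{HTT}}]\label{lemHyper}
Let $Y_\bu\to Y_{-1}$ be an augmented simplicial space. Suppose that, for every $n\ge0$, the map from $Y_n$ to its homotopy matching object over $Y_{-1}$ is onto on $\pi_0$. Then $|Y_\bu|\to Y_{-1}$ is an equivalence.
\end{lemma}

\begin{lemma}\label{lemConn}
If a map of simplicial spaces is $(n-p)$-connected in each degree $p$, its realization is $n$-connected. In particular, $\colim_{\Delta_n^{op}}Y_\bu\to|Y_\bu|$ is $n$-connected for every simplicial space $Y_\bu$.
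\end{lemma}

\begin{proof}
The first assertion is \cite[Lemma 2.4]{ERW}. For the second, apply it to the map to $Y_\bu$ from the left Kan extension of $Y_\bu|_{\Delta_n^{op}}$. This map is an equivalence in degrees $p\le n$.
\end{proof}

\begin{lemma}[{\cite[Lemma 1.2.4.17]{HA}}]\label{lemCube}
The functor from the poset of nonempty subsets of $[n]$ to $\Delta_n$, which sends a subset to its order type, is homotopy initial. Thus restriction along its opposite preserves homotopy colimits.
\end{lemma}

\end{document}
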